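\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{A Short Proof of a Dimension-Free Bound\\
for the Entropic Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Consider $n$ independent samples from an isotropic probability measure $\mu$ on $\R^d$, and write
$\mu^n$ for the distribution of their sum divided by $\sqrt n$. We show that
\[
 H(\mu^n|\gamma)\leq\frac{2C_P(\mu)}{2C_P(\mu)+n-1}\,H(\mu|\gamma),
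\]
where $C_P(\mu)$ is the Poincar\'e constant. For log-concave $\mu$, this gives a short proof of a
recent theorem of Maitre, and removes the logarithmic factor and the additive term from it.
We follow the projection method of Johnson and Barron, and use the symmetry of a Hessian to
avoid any loss in the dimension. No stochastic calculus enters the argument.
\end{abstract}

\section{Introduction and preliminaries}\label{sec:introduction}
Throughout, $\mu$ is an isotropic probability measure on $\R^d$: it is centered and its covariance is
the identity. Given independent vectors $X_1,\ldots,X_n$ distributed according to $\mu$, we write
$\mu^n$ for the law of
\[
 S=\frac{X_1+\cdots+X_n}{\sqrt n}.
\]
Its distance to the standard Gaussian measure $\gamma$ will be measured by the relative entropy and
the relative Fisher information,
\[
 H(\nu|\gamma)=\int\log\frac{d\nu}{d\gamma}\,d\nu,
 \qquad
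 I(\nu|\gamma)=\int\Bigl|\nabla\log\frac{d\nu}{d\gamma}\Bigr|^2d\nu .
\]
The Poincar\'e constant $C_P(\mu)$ is the least $R$ such that
$\Var_\mu(u)\leq R\int|\nabla u|^2d\mu$ for every locally Lipschitz $u\in L^2(\mu)$. Linear functions
show that $C_P(\mu)\geq1$. The symbol $\lesssim$ hides a universal constant.

The convergence of $H(\mu^n|\gamma)$ to zero goes back to Barron \cite{Bar86}. On the line, the rate
$1/n$ under a Poincar\'e inequality is due to Johnson and Barron \cite{Joh04} and to Artstein, Ball,
Barthe and Naor \cite{Art04}. In $\R^d$, Eldan, Mikulincer and Zhai \cite{Eld20} reached this rate for
log-concave measures, with a prefactor of order $d^{10}(1+H(\mu|\gamma))$. Deng, Wang and Xu
\cite{Den26} then carried the method of \cite{Joh04} over to $\R^d$ and found
\begin{equation}\label{eq:dwx}
 H(\mu^n|\gamma)\leq\frac{2d\,C_P(\mu)}{2d\,C_P(\mu)+n-1}\,H(\mu|\gamma).
\end{equation}

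Our purpose is to give a simple proof of the following result of Maitre \cite[Theorem 1]{Mai26}.
\begin{theorem}\label{thm:main}
For all $d,n\geq1$ and every isotropic log-concave probability measure $\mu$ on $\R^d$,
\[
 H(\mu^n|\gamma)\lesssim\frac1n\min\left\{1+\log^2(d)\,H(\mu|\gamma)\ ,\ d\right\}.
\]
\end{theorem}

The proof in \cite{Mai26} embeds $\mu^n$ in a martingale by stochastic localization and bounds the
entropy through Girsanov's theorem. It then uses several matrix inequalities, a tail estimate and a
fourth-moment estimate for the covariance process. It concludes with two facts about
isotropic log-concave measures on $\R^d$:
\begin{equation}\label{eq:inputs}
 C_P(\mu)\lesssim1
 \qquad\text{and}\qquad
 H(\mu|\gamma)\lesssim d.
\end{equation}
The first is the Kannan--Lov\'asz--Simonovits (KLS) conjecture, proved in
\cite[Theorem 1.1]{Biz26} and \cite{Son26}. The second is the entropic form of the slicing theorem
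\cite{Kla25}; it is needed in any proof, since it is contained in the case $n=1$ of
Theorem~\ref{thm:main}.

We keep this concluding step, and replace everything before it by an elementary proof that
\eqref{eq:dwx} holds without the factor $d$.
\begin{theorem}\label{thm:poincare}
Let $\mu$ be an isotropic probability measure on $\R^d$ with $C_P(\mu)<\infty$. For every $n\geq1$,
\[
 H(\mu^n|\gamma)\leq\frac{2C_P(\mu)}{2C_P(\mu)+n-1}\,H(\mu|\gamma)
 \leq\frac{2C_P(\mu)}{n}\,H(\mu|\gamma).
\]
\end{theorem}
In the log-concave case this gives $H(\mu^n|\gamma)\lesssim H(\mu|\gamma)/n$, an estimate proposed and
left open in \cite{Mai26}. For $n=2$ it gives an entropy jump of the kind proved by Ball and Nguyen
\cite{Bal12}, without their log-concavity assumption.

The scheme of the proof belongs to Johnson and Barron, who obtained the same constant for $d=1$. One
projects the score of $S$ onto additive functions, tests the remainder against the scores of the
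summands, applies the Poincar\'e inequality, and integrates along the Ornstein--Uhlenbeck flow. In
the vector version \cite{Den26}, the factor $d$ arises because the Fisher information matrix $J$
enters only through its trace. We use $J^{-1}$ as a weight instead. This weight appears on the wrong
side of a Jacobian matrix for the Poincar\'e inequality to apply. But a score is a gradient, so the
Jacobian is symmetric and the weight can be moved across. To our knowledge this observation is new,
and it is the only ingredient that we add to their method.

Section~\ref{sec:score} collects standard facts on score functions. Section~\ref{sec:projection}
contains the main estimate, at the level of the Fisher information. Both theorems are deduced from it
in Section~\ref{sec:bounds}.

\section{Score functions and the De Bruijn formula}\label{sec:score}
For matrices we write $\langle A,B\rangle=\Tr(AB^T)$ and $\|A\|^2=\langle A,A\rangle$. The Jacobian
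of a vector field $u$ is $Du=(\partial_ju_i)_{i,j}$. A smooth map is \emph{tempered} if it and all its
derivatives grow at most polynomially.

We call a measure \emph{regular} if it is the law of $Z+\sigma G$, where $\sigma>0$, $Z$ has finite
moments of all orders, and $G\sim\gamma$ is independent of $Z$. Such a measure has a smooth positive
density $p$, and its \emph{score} is $\rho=-\nabla\log p$. If $\mu$ is regular, then so is $\mu^n$.
The next lemma justifies all our integrations by parts.

\begin{lemma}\label{lem:ibp}
If the law of $X$ is regular, then its score $\rho$ is tempered, and every tempered vector field $u$
satisfies
\begin{equation}\label{eq:ibp}
 \E\bigl[u(X)\rho(X)^T\bigr]=\E\,Du(X).
\end{equation}
\end{lemma}
\begin{proof}
Write $p(x)=c\,\E e^{-|x-Z|^2/(2\sigma^2)}$. For a multi-index $\alpha$, differentiation gives
\[
 |\partial^\alpha p(x)|
 \leq C_{\alpha,\sigma}\,c\,\E\Bigl[(1+|x-Z|)^{|\alpha|}e^{-|x-Z|^2/(2\sigma^2)}\Bigr]
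 \leq C_{\alpha,\sigma}\,\E\bigl[(1+|x-Z|)^{|\alpha|}\bigr]\,p(x),
\]
because an increasing and a decreasing function of $|x-Z|$ are negatively correlated. So the ratios
$\partial^\alpha p/p$ grow at most polynomially. The components of $\rho$ and their derivatives are
polynomials in these ratios, hence $\rho$ is tempered. Finally, $u_ip$ and
$\partial_j(u_ip)=(\partial_ju_i-u_i\rho_j)p$ are both integrable, so the latter has integral zero.
\end{proof}

Suppose that $X\sim\mu$ is regular and isotropic. From now on, a function written without an argument
under $\E$ is evaluated at $X$. Define the \emph{relative score} and the Fisher information matrix by
\[
 v(x)=\rho(x)-x,\qquad J=\E[\rho\rho^T],
\]
so that $I(\mu|\gamma)=\E|v|^2<\infty$. By \eqref{eq:ibp}, we have $\E\rho=0$ and $\E[X\rho^T]=\Id$.
Therefore
\begin{equation}\label{eq:score}
 \E v=0,\qquad \E\langle v,X\rangle=0,\qquad \E\Tr Dv=\E\langle v,\rho\rangle=I(\mu|\gamma).
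\end{equation}
Moreover $J=\Id+\E[vv^T]$. In particular $J$ is positive definite, and $\Tr J=d+I(\mu|\gamma)$.

To pass from information to entropy we use the classical De Bruijn formula \cite{Bar86,Car91}. Let
$\nu_t$ be the law of $e^{-t}Y+\sqrt{1-e^{-2t}}\,G$, where $Y\sim\nu$ and $G\sim\gamma$ are
independent. If $\nu$ is isotropic and $H(\nu|\gamma)<\infty$, then
\begin{equation}\label{eq:debruijn}
 H(\nu|\gamma)=\int_0^\infty I(\nu_t|\gamma)\,dt.
\end{equation}

\section{A projection bound for the Fisher information}\label{sec:projection}
\begin{proposition}\label{prop:fisher}
If $\mu$ is regular and isotropic, and $C_P(\mu)\leq R<\infty$, then for every $n\geq1$,
\[
 I(\mu^n|\gamma)\leq\frac{2R}{2R+n-1}\,I(\mu|\gamma).
\]
\end{proposition}
\begin{proof}
Abbreviate $I_n=I(\mu^n|\gamma)$. Let $X,\rho,v,J$ be as above, let $f$ be the relative score of
$\mu^n$, and set
\[
 g(x)=\sqrt n\;\E f\Bigl(\frac{x+X_2+\cdots+X_n}{\sqrt n}\Bigr).
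\]
Differentiating under the expectation, we see that $g$ is tempered and that, for each index $b$,
\begin{equation}\label{eq:conditional}
 g(X_b)=\sqrt n\,\E[f(S)\,|\,X_b],\qquad Dg(X_b)=\E[Df(S)\,|\,X_b].
\end{equation}
Put $M=\E Dg$. Applying \eqref{eq:score} to $\mu^n$, we get
\begin{equation}\label{eq:g}
 \E g=0,\qquad \E\langle g,X\rangle=\E\langle f(S),S\rangle=0,\qquad \Tr M=I_n.
\end{equation}
Finally, let
\[
 h(x)=g(x)-Mx,\qquad A=Dh=Dg-M,\qquad Q=\E\|AJ^{-1/2}\|^2.
\]
Then $\E h=0$, $\E A=0$ and $\E\langle h,X\rangle=-I_n$.

\medskip
\noindent\emph{Step 1: projection.} We compare $f(S)$ with
\[
 U=\frac1{\sqrt n}\sum_{b}g(X_b)+\frac1{\sqrt n}\sum_{a<b}A(X_b)J^{-1}\rho(X_a).
\]
Each summand has mean zero in each of its variables separately, and different summands involve
different sets of variables. They are therefore orthogonal in $L^2$, as in Hoeffding's decomposition.
For $a<b$, independence and $\E[\rho\rho^T]=J$ give $\E|A(X_b)J^{-1}\rho(X_a)|^2=Q$. Hence
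\[
 \E|U|^2=\E|g|^2+\frac{n-1}2\,Q.
\]
Next, \eqref{eq:conditional} gives $\E\langle f(S),g(X_b)\rangle=\E|g|^2/\sqrt n$. Using
\eqref{eq:ibp} in the variable $X_a$, and then \eqref{eq:conditional} and $\E A=0$, we also find
\[
 \E\bigl\langle f(S),A(X_b)J^{-1}\rho(X_a)\bigr\rangle
 =\frac{\E\langle Df(S),A(X_b)J^{-1}\rangle}{\sqrt n}
 =\frac{\E\langle A+M,AJ^{-1}\rangle}{\sqrt n}
 =\frac Q{\sqrt n}.
\]
Summing, $\E\langle f(S),U\rangle=\E|U|^2$. Thus $0\leq\E|f(S)-U|^2=I_n-\E|U|^2$, that is,
\begin{equation}\label{eq:bessel}
 \E|g|^2+\frac{n-1}2\,Q\leq I_n.
\end{equation}

\noindent\emph{Step 2: symmetry.} Since $f$ is a gradient, $Df$ is symmetric, and hence so are $Dg$,
$M$ and $A$. Consequently $AJ^{-1/2}$ is the transpose of $J^{-1/2}A$, which is the Jacobian of the
centered vector field $J^{-1/2}h$. The Poincar\'e inequality, applied to each coordinate of this
field, yields
\begin{equation}\label{eq:symmetry}
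 \E|J^{-1/2}h|^2\leq R\,\E\|J^{-1/2}A\|^2=R\,Q.
\end{equation}

\noindent\emph{Step 3: Cauchy--Schwarz.} Let $w(x)=J^{-1/2}\rho(x)-J^{1/2}x$. Then
\[
 \E|v|^2=I_1,\qquad \E|w|^2=d-2d+\Tr J=I_1,
\]
while \eqref{eq:ibp} and \eqref{eq:g} give
\[
 \E\langle g,v\rangle=\Tr M-\E\langle g,X\rangle=I_n,
 \qquad
 \E\langle J^{-1/2}h,w\rangle=\langle\E A,J^{-1}\rangle-\E\langle h,X\rangle=I_n.
\]
It follows that $I_n^2\leq I_1\,\E|g|^2$ and, by \eqref{eq:symmetry}, that $I_n^2\leq I_1RQ$.
Multiplying \eqref{eq:bessel} by $I_1$, we obtain
\[
 \Bigl(1+\frac{n-1}{2R}\Bigr)I_n^2\leq I_1I_n,
\]
which proves the proposition.
\end{proof}

\section{Entropic convergence and the log-concave case}\label{sec:bounds}
\begin{proof}[Proof of Theorem \ref{thm:poincare}]
We may assume that $H(\mu|\gamma)<\infty$. Then
$H(\mu^n|\gamma)\leq H(\mu^{\otimes n}|\gamma^{\otimes n})<\infty$ by data processing. Put
$R=C_P(\mu)\geq1$. Recall that a Poincar\'e inequality implies that all moments are finite, and that
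it tensorizes \cite[Chapter 4]{Bak14}. By the first property, the isotropic measure $\mu_t$ is regular
for $t>0$. By the second, $C_P(\mu\otimes\gamma)=\max\{R,1\}=R$. As $\mu_t$ is the image of
$\mu\otimes\gamma$ under a $1$-Lipschitz linear map, $C_P(\mu_t)\leq R$. Since
$(\mu^n)_t=(\mu_t)^n$, formula \eqref{eq:debruijn} and Proposition~\ref{prop:fisher} give
\[
 H(\mu^n|\gamma)=\int_0^\infty I\bigl((\mu_t)^n|\gamma\bigr)\,dt
 \leq\frac{2R}{2R+n-1}\int_0^\infty I(\mu_t|\gamma)\,dt
 =\frac{2R}{2R+n-1}\,H(\mu|\gamma).
\]
The second inequality of the theorem holds because $2R\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:poincare} and \eqref{eq:inputs},
\[
 n\,H(\mu^n|\gamma)\lesssim H(\mu|\gamma)\lesssim d.
\]
For $d\geq2$ this implies both bounds, since $\log d\geq\log2$. For $d=1$ the minimum in the
statement equals $d$.
\end{proof}

\begin{remark}
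If $\mu$ is isotropic and $\kappa$-uniformly log-concave, then $C_P(\mu)\leq1/\kappa$ by the
Brascamp--Lieb inequality. Theorem~\ref{thm:poincare} then gives
$H(\mu^n|\gamma)\leq\frac2{\kappa n}H(\mu|\gamma)$. This recovers \cite[Theorem 2]{Mai26}, with
$\kappa^{-1}$ in place of $\kappa^{-2}$.
\end{remark}

\begin{remark}
The KLS theorem is the quickest way to conclude, but Theorem~\ref{thm:main} does not depend on it.
For $d\geq2$, the first bound already follows from Theorem~\ref{thm:poincare} and Klartag's earlier
estimate $C_P(\mu)\lesssim\log d$ \cite{Kla23}.

For the second bound one may use Letwin's estimate \cite[Theorem 2.5]{Let26} on Fathi's Stein kernel
\cite{Fat19}; see \cite[Section 4]{Liu26} for the removal of the smoothness and support assumptions.
It provides, for every isotropic log-concave $X$, a field $\tau$ of symmetric matrices such that
$\E\Tr(B\tau B\tau)\leq2\Tr B^2$ for all symmetric $B$, and
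$\E\langle u,X\rangle=\E\langle Du,\tau\rangle$ for all smooth compactly supported $u$. A cutoff
extends this identity to tempered $u$. In the notation of Section~\ref{sec:projection}, take $u=h$
and $B=J^{1/2}$. Since $\|J^{-1/4}AJ^{-1/4}\|^2=\Tr[(AJ^{-1/2})^2]\leq\|AJ^{-1/2}\|^2$, we get
\[
 I_n^2=\bigl(\E\langle J^{-1/4}AJ^{-1/4},J^{1/4}\tau J^{1/4}\rangle\bigr)^2\leq2Q\Tr J.
\]
With \eqref{eq:bessel}, this gives $(n-1)I_n\leq4(d+I_1)$. Apply this to the log-concave measures
$\mu_t$ and integrate over $0<t\leq1$. By \eqref{eq:debruijn} and the Gaussian logarithmic Sobolev
inequality, in the form $H(\nu_1|\gamma)\leq e^{-2}H(\nu|\gamma)$, we obtain
\[
 (1-e^{-2})(n-1)\,H(\mu^n|\gamma)\leq4\bigl(d+H(\mu|\gamma)\bigr).
\]
The slicing theorem now yields $H(\mu^n|\gamma)\lesssim d/n$ for all $n\geq1$.
\end{remark}

\begin{thebibliography}{Mai26}
\bibitem[Art04]{Art04}
\textit{S. Artstein, K. Ball, F. Barthe and A. Naor}, On the rate of convergence in the entropic
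central limit theorem, Probab. Theory Related Fields 129, No. 3, 381--390 (2004).

\bibitem[Bak14]{Bak14}
\textit{D. Bakry, I. Gentil and M. Ledoux}, Analysis and geometry of Markov diffusion operators,
Grundlehren Math. Wiss. 348, Springer (2014).

\bibitem[Bal12]{Bal12}
\textit{K. Ball and V. H. Nguyen}, Entropy jumps for isotropic log-concave random vectors and
spectral gap, Studia Math. 213, No. 1, 81--96 (2012).

\bibitem[Bar86]{Bar86}
\textit{A. R. Barron}, Entropy and the central limit theorem, Ann. Probab. 14, No. 1, 336--342 (1986).

\bibitem[Biz26]{Biz26}
\textit{P. Bizeul, B. Klartag and J. Lehec}, Presenting a proof of the Kannan--Lov\'asz--Simonovits
conjecture, arXiv:2610.05474 (2026).

\bibitem[Car91]{Car91}
\textit{E. A. Carlen and A. Soffer}, Entropy production by block variable summation and central
limit theorems, Comm. Math. Phys. 140, No. 2, 339--371 (1991).

\bibitem[Den26]{Den26}
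\textit{C.-S. Deng, L. Wang and L. Xu}, Quantitative bounds for high dimensional entropic CLT,
arXiv:2604.05861 (2026).

\bibitem[Eld20]{Eld20}
\textit{R. Eldan, D. Mikulincer and A. Zhai}, The CLT in high dimensions: quantitative bounds
via martingale embedding, Ann. Probab. 48, No. 5, 2494--2524 (2020).

\bibitem[Fat19]{Fat19}
\textit{M. Fathi}, Stein kernels and moment maps, Ann. Probab. 47, No. 4, 2172--2185 (2019).

\bibitem[Joh04]{Joh04}
\textit{O. Johnson and A. Barron}, Fisher information inequalities and the central limit theorem,
Probab. Theory Related Fields 129, No. 3, 391--409 (2004).

\bibitem[Kla23]{Kla23}
\textit{B. Klartag}, Logarithmic bounds for isoperimetry and slices of convex sets, Ars Inven.
Anal., Paper No. 4 (2023).

\bibitem[Kla25]{Kla25}
\textit{B. Klartag and J. Lehec}, Affirmative resolution of Bourgain's slicing problem using
Guan's bound, Geom. Funct. Anal. 35, 1147--1168 (2025).

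\bibitem[Let26]{Let26}
\textit{B. Letwin}, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164 (2026).

\bibitem[Liu26]{Liu26}
\textit{T. Liu}, Stein kernels and normal approximation for log-concave bilinear forms,
arXiv:2608.27657 (2026).

\bibitem[Mai26]{Mai26}
\textit{T. Maitre}, Improved bounds for the entropic central limit theorem in the log-concave case,
arXiv:2610.31493 (2026).

\bibitem[Son26]{Son26}
\textit{Z. Song and X. Zhang}, An $O(1)$ bound for the KLS constant, arXiv:2610.01447v2 (2026).
\end{thebibliography}
\end{document}
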